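\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Dd}{\mathbb D}
\newcommand{\n}{\nabla}
\newcommand{\bd}{\partial}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cs}{\mathsf c}
\newcommand{\sn}{\mathsf s}

\title[Hamiltonian stationary Lagrangian graphs]{The Bernstein problem for Hamiltonian stationary Lagrangian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

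\begin{document}

\begin{abstract}
We prove that every entire solution of the Hamiltonian stationary equation on $\R^2$ is a harmonic function or a quadratic polynomial. No assumption is made on its growth, its Hessian, or its Lagrangian angle. The theorem follows from a universal interior curvature estimate, which rests on a Koebe-type distortion theorem for injective solutions of a linear elliptic system. We also show that a complete Hamiltonian stationary surface whose isoclinicity function $\Lambda$ has a positive lower bound is a plane, and that this fails for $\Lambda\ge0$. In every dimension $n\ge4$, we construct entire Hamiltonian stationary graphs whose Lagrangian angle is nonconstant and lies in any prescribed subcritical interval.
\end{abstract}

\maketitle

\section{\bf Introduction}

A Lagrangian submanifold of $\C^n$ is \textit{Hamiltonian stationary} if it is a critical point of the volume under compactly supported Hamiltonian deformations. This happens exactly when its Lagrangian angle $\Theta$ is harmonic \cite{O93}. Such submanifolds include the minimal Lagrangians, for which $\Theta$ is constant, and they arise when one looks for minimal Lagrangians by minimizing volume \cite{SW01}. Suppose the submanifold is the graph of $\n u$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\n^2u$. Then the condition is the fourth order equation
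\begin{equation}\label{eq:HS}
\Delta_g\Theta=0,\qquad\text{where}\quad \Theta=\sum_{j=1}^n\arctan\lambda_j\quad\text{and}\quad g=I+(\n^2u)^2 .
\end{equation}
The angle of a graph is bounded, and the Bernstein problem for \eqref{eq:HS} asks whether it must be constant when $u$ is defined on all of $\R^n$. The difficulty is that $g$ may be very far from the Euclidean metric, so that no Liouville theorem is available in advance.

For $n=2$, the problem can be stated in terms of the Gauss map into the oriented Lagrangian Grassmannian ${\rm Lag}^+(2)\simeq\mathbb S^1\times\mathbb S^2$. The first factor records $e^{i\Theta}$. The function $\Lambda$ of Lee and Wang \cite{LW26} is a height function on the second factor, and they call a surface \textit{almost isoclinic} if $\Lambda>0$. They proved Bernstein theorems for almost isoclinic minimal Lagrangians with $\Lambda\ge c>0$ in all dimensions, and for minimal Lagrangian surfaces with $\Lambda\ge c>-1$. The Gauss map of a graph is only required to lie in the region $\{\Lambda+\cos\Theta>0\}$, on which $\Lambda$ comes arbitrarily close to $-1$. Our main result solves the Bernstein problem on this whole region.

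\begin{thm}\label{thm:Bernstein}
Let $u\colon\R^2\to\R$ be a smooth solution of \eqref{eq:HS}. Then $u$ is a harmonic function or a quadratic polynomial. In particular, every entire Hamiltonian stationary gradient graph in $\C^2$ is special Lagrangian.
\end{thm}

Both alternatives do solve \eqref{eq:HS}, so this is a complete classification. We deduce it from a local estimate for the second fundamental form $A$. Here $d_M(p,\bd M)\in(0,\infty]$ is the infimum of the lengths of the paths in $M$ that start at $p$ and are not contained in any compact subset of $M$.

\begin{thm}\label{thm:curvature}
There are absolute constants $C$ and $N$ with the following property. Let $u$ be a smooth solution of \eqref{eq:HS} on a simply connected domain in $\R^2$, and let $M$ be the graph of $\n u$. Then
\[
|\Theta|^N\,|A|\le\frac{C}{d_M(\cdot,\bd M)}\qquad\text{on }M.
\]
\end{thm}

The weight involves the angle only at the point where the curvature is measured. Elsewhere the angle may change sign, and no bound on the slope or the area is assumed. The weight cannot be removed, and $N$ must be at least one; see Section~\ref{sec:ex-surfaces}.

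Our next result extends the Bernstein theorems of \cite{LW26} in dimension two from minimal to Hamiltonian stationary surfaces, which need not be graphs.

\begin{thm}\label{thm:Gauss}
Let $M$ be a complete connected oriented Hamiltonian stationary Lagrangian surface immersed in $\C^2$. Suppose that one of the following holds for some constant $c$.
\begin{enumerate}
\item $\Lambda\ge c>-1$, and $\Theta$ is single-valued and bounded.
\item $\Lambda\ge c>0$.
\end{enumerate}
Then $M$ is a Lagrangian plane.
\end{thm}

There is a Hamiltonian stationary torus with $\Lambda\equiv0$. Thus the threshold for rigidity, which is $\Lambda=-1$ for minimal surfaces, is exactly the boundary of the almost isoclinic region for Hamiltonian stationary ones.

Finally, the Bernstein property fails in dimensions four and higher, even when the angle is almost constant.

\begin{thm}\label{thm:examples}
Let $n\ge4$, and let $I$ be a nonempty open subinterval of $\big(-\frac{(n-2)\pi}2,\frac{(n-2)\pi}2\big)$. Then \eqref{eq:HS} has a smooth solution on $\R^n$ whose angle $\Theta$ is nonconstant and takes values in $I$.
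\end{thm}

The simplest entire solution that we find with nonconstant angle is the cubic
\begin{equation}\label{eq:cubic}
u=\tfrac12x_4\,(x_1^2+x_2^2+x_3^2)-\tfrac16x_4^3,\qquad \Theta=2\arctan x_4 .
\end{equation}
We do not settle the case $n=3$.

For constant $\Theta$, Theorem~\ref{thm:Bernstein} is due to Fu \cite{F98}, and Theorem~\ref{thm:Gauss} goes back to the classical theory of the Gauss map of minimal surfaces \cite{O64}; see also \cite[Section~6.3]{LW26}. The earlier results for nonconstant angle that we know of all assume some control of the induced metric. Mese \cite{M01} treated complete stationary Lagrangian surfaces with quadratic area growth, finite topology, and one end. Using the rotation of Yuan \cite{Y02}, Warren \cite{W16} showed that an entire semiconvex solution of \eqref{eq:HS} has constant angle, and that an entire solution with $|\Theta|\ge\frac{(n-2)\pi}{2}+\delta$ for some $\delta>0$ is quadratic. By Theorem~\ref{thm:examples}, this threshold is optimal for $n\ge4$ even if one only asks that $\Theta$ be constant. Ding \cite{D26} recently obtained curvature estimates and rigidity under constraints such as $\n^2u\ge-1/\sqrt3$. For the regularity theory of \eqref{eq:HS}, see \cite{CW19,BOS26}.

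The proof of Theorem~\ref{thm:curvature} is in the spirit of Heinz's estimate for minimal graphs \cite{H52}. We parametrize a component of $\{\Theta>0\}$ conformally by the disc. The projection to the base then solves a linear elliptic system with controlled coefficients, but its dilatation is not controlled. A topological argument shows that injectivity alone bounds the oscillation of its complex derivative. We use this bound to construct a short path along which a weighted conformal radius decays geometrically. The weight keeps the path from ending on $\{\Theta=0\}$, so the path must reach $\bd M$.

Section~\ref{sec:pre} describes Lagrangian surfaces in conformal coordinates. Section~\ref{sec:distortion} states the distortion theorem and applies it to Hamiltonian stationary discs. Section~\ref{sec:ex} contains the examples and the proof of Theorem~\ref{thm:examples}. The distortion theorem is proved in Section~\ref{sec:proof-distortion}, and Theorems~\ref{thm:Bernstein}, \ref{thm:curvature}, and~\ref{thm:Gauss} are proved in Section~\ref{sec:Bernstein}.

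\section{\bf Preliminaries}\label{sec:pre}

\subsection{Lagrangian surfaces in $\C^2$}

Let $z_j=x_j+iy_j$ be the coordinates of $\C^2$, let $\omega=\sum_jdx_j\wedge dy_j$, and let $\Omega=dz_1\wedge dz_2$. On an oriented Lagrangian surface with area form $d\mu$, the functions $\Theta$ and $\Lambda$ are defined by
\[
\Omega=e^{i\Theta}d\mu\qquad\text{and}\qquad \re(dz_1\wedge d\bar z_2)=\Lambda\,d\mu .
\]
A gradient graph is always oriented by $dx_1\wedge dx_2$, and its angle is the branch $\Theta\in(-\pi,\pi)$ given in \eqref{eq:HS}.

We also use the coordinates $w_1=x_1+ix_2$ and $w_2=y_1-iy_2$, in which
\begin{equation}\label{eq:forms}
\begin{split}
\omega-i\im\Omega&=dw_1\wedge dw_2,\\
\re\Omega&=\tfrac i2(dw_1\wedge d\bar w_1+dw_2\wedge d\bar w_2),\\
\re(dz_1\wedge d\bar z_2)&=\tfrac i2(dw_1\wedge d\bar w_1-dw_2\wedge d\bar w_2).
\end{split}
\end{equation}
Hence the oriented Lagrangian planes with angle zero are the complex lines in the coordinates $(w_1,w_2)$, with their complex orientations.

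\subsection{Conformal parametrizations}

We write $\Dd_r=\{\zeta\in\C:|\zeta|<r\}$ and $\Dd=\Dd_1$. The symbols $D$ and $\Delta$ denote the Euclidean derivative and Laplacian in a conformal coordinate, and conformal coordinates are always positively oriented. We abbreviate
\[
\cs=\cos(\Theta/2)\qquad\text{and}\qquad \sn=\sin(\Theta/2).
\]
The next lemma is a form of the spinor representation of H\'elein and Romon \cite{HR00}. We include its short proof.

\begin{lemma}\label{lem:rep}
Let $\zeta$ be a conformal coordinate on an oriented Lagrangian surface, and fix a branch of $\Theta$. There are smooth complex-valued functions $a$ and $b$ such that
\begin{equation}\label{eq:rep}
dw_1=\cs\,a\,d\zeta-\sn\,\bar b\,d\bar\zeta,\qquad dw_2=\cs\,b\,d\zeta+\sn\,\bar a\,d\bar\zeta .
\end{equation}
The forms $a\,d\zeta$ and $b\,d\zeta$ do not depend on $\zeta$, and the tangent plane is determined by $\Theta$ and $[a:b]$. Moreover,
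\begin{equation}\label{eq:metric}
g=(|a|^2+|b|^2)|d\zeta|^2,\qquad \Lambda=\frac{|a|^2-|b|^2}{|a|^2+|b|^2},
\end{equation}
and
\begin{equation}\label{eq:Dirac}
a_{\bar\zeta}=-\tfrac12\Theta_\zeta\,\bar b,\qquad b_{\bar\zeta}=\tfrac12\Theta_\zeta\,\bar a .
\end{equation}
\end{lemma}

\begin{proof}
Fix a point of the surface. The isometry $(z_1,z_2)\mapsto e^{-i\Theta/2}(z_1,z_2)$ takes the tangent plane there to a Lagrangian plane with angle zero. In the other coordinates, this isometry is
\[
(w_1,w_2)\mapsto(\cs\,w_1+\sn\,\bar w_2,\ \cs\,w_2-\sn\,\bar w_1).
\]
Therefore $\cs\,dw_1+\sn\,d\bar w_2$ and $\cs\,dw_2-\sn\,d\bar w_1$ are $(1,0)$-forms on the surface. We call them $a\,d\zeta$ and $b\,d\zeta$. This gives \eqref{eq:rep}, the statement about the tangent plane, and the formula for $g$. The Jacobians of $w_1$ and $w_2$ are $\cs^2|a|^2-\sn^2|b|^2$ and $\cs^2|b|^2-\sn^2|a|^2$, so the formula for $\Lambda$ follows from \eqref{eq:forms}.

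Set $E_1=a_{\bar\zeta}+\frac12\Theta_\zeta\bar b$ and $E_2=b_{\bar\zeta}-\frac12\Theta_\zeta\bar a$. The two forms in \eqref{eq:rep} are closed, which says that $\cs E_1+\sn\bar E_2=0$ and $\cs E_2-\sn\bar E_1=0$. Hence $E_1=E_2=0$.
\end{proof}

We record three consequences. First, the Jacobian of $w_1$ equals $\frac12(\Lambda+\cos\Theta)(|a|^2+|b|^2)$. It is positive if and only if
\begin{equation}\label{eq:graph}
|\sn\,b|<|\cs\,a|,
\end{equation}
and then $a\ne0$. Second, wherever $0<\Theta<\pi$, \eqref{eq:rep} and \eqref{eq:Dirac} give
\begin{equation}\label{eq:w1}
(w_1)_{\zeta\bar\zeta}=(\log\cs)_{\bar\zeta}\,(w_1)_\zeta+(\log\sn)_\zeta\,(w_1)_{\bar\zeta}.
\end{equation}
Third, $A$ is the normal part of the second derivative of the immersion, so
\begin{equation}\label{eq:A}
|A|\le C\,\frac{|Da|+|Db|+|D\Theta|\,(|a|+|b|)}{|a|^2+|b|^2}.
\end{equation}
Unless another dependence is indicated, $C$ denotes an absolute constant that may change from line to line.

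\section{\bf The distortion theorem and its consequences}\label{sec:distortion}

\subsection{Distortion of injective solutions}

Koebe's distortion theorem bounds the logarithmic derivative of $f'$ for an injective holomorphic function $f$. Clunie and Sheil-Small \cite{CS84} proved the corresponding bound for injective harmonic maps. We need a version for systems like \eqref{eq:w1}.

\begin{prop}\label{prop:distortion}
Let $f\colon\Dd\to\C$ be a smooth injective map with $|f_{\bar\zeta}|<|f_\zeta|$. Suppose that
\begin{equation}\label{eq:system}
f_{\zeta\bar\zeta}=\alpha f_\zeta+\beta f_{\bar\zeta},
\end{equation}
where $\alpha$ and $\beta$ are complex-valued functions whose $C^1(\Dd_{3/4})$-norms are at most $K$. Then
\[
|D\log f_\zeta|\le C(K)\qquad\text{on }\ovl\Dd_{1/2}.
\]
\end{prop}

It is essential that $|f_{\bar\zeta}/f_\zeta|$ is allowed to be arbitrarily close to one. For harmonic maps, one can make this ratio vanish at a point by composing with a real linear map, and then apply the Schwarz lemma. That normalization does not preserve the class of systems \eqref{eq:system} with bounded coefficients. We prove the proposition by a different argument in Section~\ref{sec:proof-distortion}.

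\subsection{Consequences for Hamiltonian stationary discs}

\begin{definition}
A {\bf positive graphical disc} is a conformal Hamiltonian stationary Lagrangian immersion $\Dd\to\C^2$ such that $0<\Theta<\pi$ and $w_1$ is injective with positive Jacobian.
\end{definition}

On such a disc, $\Theta$ and $\pi-\Theta$ are positive harmonic functions of $\zeta$. Harnack's inequality and the interior derivative estimates give
\begin{equation}\label{eq:Harnack}
C^{-1}\le\frac{\Theta}{\Theta(0)}\le C\quad\text{and}\quad |D\Theta|+|D^2\Theta|\le C\min\{\Theta,\pi-\Theta\}\qquad\text{on }\Dd_{3/4}.
\end{equation}
Since $\cot(\Theta/2)\le2/\Theta$, \eqref{eq:graph} and \eqref{eq:Dirac} also give
\begin{equation}\label{eq:dbar-log}
|b|\le\frac{2|a|}{\Theta}\qquad\text{and}\qquad|(\log a)_{\bar\zeta}|\le|D\log\Theta| .
\end{equation}

\begin{cor}\label{cor:disc}
On a positive graphical disc,
\begin{equation}\label{eq:ab-bounds}
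|D\log a|\le C\quad\text{and}\quad |a|+|b|\le \frac{C|a(0)|}{\Theta(0)}\qquad\text{on }\ovl\Dd_{1/2},
\end{equation}
and
\begin{equation}\label{eq:A0}
|A|(0)\le\frac{C}{\Theta(0)\,|a(0)|}.
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:Harnack}, the first and second derivatives of $\log\cs$ and $\log\sn$ are bounded by $C$ on $\Dd_{3/4}$. In view of \eqref{eq:w1}, Proposition~\ref{prop:distortion} applies to $f=w_1$. Since $(w_1)_\zeta=\cs\,a$, we obtain $|D\log a|\le C$ on $\ovl\Dd_{1/2}$. Hence $|a|+|Da|\le C|a(0)|$ there, and the bound for $|b|$ follows from \eqref{eq:Harnack} and \eqref{eq:dbar-log}.

The function $b_{\bar\zeta}=\frac12\Theta_\zeta\bar a$ now has $C^1$-norm at most $C|a(0)|$ on $\Dd_{1/2}$. The interior estimate for the Cauchy--Riemann operator yields $|Db(0)|\le C|a(0)|/\Theta(0)$. Inserting these bounds in \eqref{eq:A} proves \eqref{eq:A0}.
\end{proof}

To bound the curvature, we therefore need a lower bound for $|a(0)|$, which plays the role of a conformal radius. It will come from iterating the next lemma.

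\begin{lemma}\label{lem:descent}
There is an absolute constant $m\ge1$ such that, on every positive graphical disc, the function
\[
\Psi=(1-|\zeta|^2)\,|a|\,\Theta^{-m}
\]
satisfies $\min_{\ovl\Dd_{1/2}}\Psi\le\frac{31}{32}\Psi(0)$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $m\ge1$. By \eqref{eq:ab-bounds}, there is an absolute constant $L\ge1$ with $|a|\le e^{L-1}|a(0)|$ on $\ovl\Dd_{1/2}$. If $\Theta\ge e^{L/m}\Theta(0)$ at some point of $\ovl\Dd_{1/2}$, then $\Psi\le e^{-1}\Psi(0)$ at that point, and we are done.

Otherwise, $e^{L/m}\Theta(0)-\Theta$ is a positive harmonic function on $\Dd_{1/2}$ whose value at the origin is at most $C\Theta(0)/m$. Its gradient is then at most $C\Theta(0)/m$ on $\ovl\Dd_{1/4}$, and \eqref{eq:Harnack} gives
\begin{equation}\label{eq:small}
|D\log\Theta|\le C/m\qquad\text{on }\ovl\Dd_{1/4}.
\end{equation}
Let $[\,\cdot\,]$ denote the mean value over the circle $|\zeta|=1/4$. The Cauchy--Pompeiu formula, \eqref{eq:dbar-log}, and \eqref{eq:small} imply
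\[
\big|[\log a]-\log a(0)\big|\le\frac1\pi\int_{\Dd_{1/4}}\frac{|(\log a)_{\bar\zeta}|}{|\zeta|}\le\frac Cm .
\]
Since $\Theta$ is harmonic, $\Delta\log\Theta=-|D\log\Theta|^2\ge-C/m^2$ on $\Dd_{1/4}$. Hence $[\log\Theta]\ge\log\Theta(0)-C/m^2$. Altogether,
\[
[\log\Psi]\le\log\Psi(0)+\log\frac{15}{16}+\frac Cm .
\]
It remains to choose $m$ so large that $\frac{15}{16}e^{C/m}\le\frac{31}{32}$.
\end{proof}

\section{\bf Examples of Hamiltonian stationary Lagrangian submanifolds}\label{sec:ex}

\subsection{Surfaces}\label{sec:ex-surfaces}

The parabola $w_2=w_1^2$ is the gradient graph of the harmonic function $\frac13\re w_1^3$. It is complete and not flat, and it has $\Theta=0$ and $\Lambda>-1$. So the weight in Theorem~\ref{thm:curvature} is needed, and the bound $\Lambda\ge c>-1$ in Theorem~\ref{thm:Gauss}(1) cannot be weakened to $\Lambda>-1$.

Next, fix a constant $\Theta\in(0,\pi)$, and take $a=1$ and $b=\zeta\cot(\Theta/2)$ on $\Dd$ in \eqref{eq:rep}. Then $w_1=\cs\,(\zeta-\bar\zeta^2/2)$ is injective with positive Jacobian, so we obtain a gradient graph $M$. At $\zeta=0$ we have $d_M(\cdot,\bd M)\ge1$ and $|A|=2\cot(\Theta/2)$. Letting $\Theta\to0$ shows that $N\ge1$ in Theorem~\ref{thm:curvature}.

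Finally, the torus $\{|z_1+iz_2|=|z_1-iz_2|=1\}$ is a product of circles in unitary coordinates, so it is Hamiltonian stationary. On a Lagrangian surface, the pull-back of the area form of $\C$ by $z_1+iz_2$ is $\Lambda\,d\mu$; see \eqref{eq:W}. Hence $\Lambda\equiv0$ on this torus. This shows that Theorem~\ref{thm:Gauss}(2) fails for $c=0$, and that the assumption on $\Theta$ in Theorem~\ref{thm:Gauss}(1) cannot be dropped.

\subsection{Entire graphs in dimension four}

Write a point of $\R^4$ as $(x',t)\in\R^3\times\R$.

\begin{prop}
Let $h(r,t)$ be a harmonic function on $\R^2$ that is even in $r$. Then $u(x',t)=h(|x'|,t)$ is a smooth solution of \eqref{eq:HS} on $\R^4$. Its angle is constant only if $h$ is a polynomial of degree at most two.
\end{prop}

\begin{proof}
Let $\pm\lambda$ be the eigenvalues of $\n^2h$. The eigenvalues of $\n^2u$ are $\lambda,-\lambda,h_r/r,h_r/r$. Therefore $\Theta=2\arctan(h_r/r)$, and away from the axis
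\[
g=(1+\lambda^2)(dr^2+dt^2)+(r^2+h_r^2)\,g_{\mathbb S^2}.
\]
With derivatives taken in the flat $(r,t)$-plane, $\Delta_g\Theta$ is a positive multiple of
\[
\operatorname{div}\big((r^2+h_r^2)D\Theta\big)=2\operatorname{div}(r\,Dh_r-h_r\,Dr)=2r\Delta h_r=0 .
\]
The equation extends to the axis by continuity. If $h_r/r$ is a constant $k$, then $h-\frac k2(r^2-t^2)$ is an affine function of $t$.
\end{proof}

The choice $h=\frac12r^2t-\frac16t^3$ gives \eqref{eq:cubic}.

\subsection{Entire graphs with almost constant angle}

We use Lagrangians swept out by paraboloids, an ansatz of Joyce \cite{J01} that also produces translating solitons \cite{JLT10}. The profile curves below are those of the $SO(3)$-invariant Hamiltonian stationary submanifolds of $\C^3$; cf.\ \cite{ACR06}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Adding $\frac12x_j^2\tan\vartheta$ to a solution, where $x_j$ is a new variable and $|\vartheta|<\pi/2$, preserves \eqref{eq:HS} and adds $\vartheta$ to the angle. So we may assume that $n=4$. Fix $\Theta_0\in I\subset(-\pi,\pi)$, and let $0<\varepsilon<1$.

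We first construct the profile curve. Let $r,\psi,\varphi,t$ be the functions of $s$ that solve
\[
r'=\cos\psi,\qquad \psi'=-\frac{\varepsilon}{r^2}-\frac{3(1-\varepsilon)}{r^4},\qquad \varphi'=\frac{\sin\psi}{r},\qquad t'=r\sin\psi
\]
with $(r,\psi,\varphi,t)=(1,\pi/2,\Theta_0/3,0)$ at $s=0$. Differentiation shows that
\begin{equation}\label{eq:first-integral}
\sin\psi=\frac\varepsilon r+\frac{1-\varepsilon}{r^3}.
\end{equation}
Thus $r\ge1$ and $0<\psi<\pi$, and the solution exists for all $s\in\R$. The function $r$ is even and strictly convex, so $r\to\infty$ as $|s|\to\infty$, and $\psi$ decreases from $\pi$ to $0$. Since $t'\ge\varepsilon$, the function $t$ is a diffeomorphism of $\R$. The function $\varphi$ increases from $\Theta_0/3-\delta_\varepsilon$ to $\Theta_0/3+\delta_\varepsilon$, where
\[
\delta_\varepsilon=\int_0^\infty\frac{\sin\psi}{r}\,ds=\int_1^\infty\frac{\tan\psi}{r}\,dr .
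\]
By \eqref{eq:first-integral}, the last integrand is at most $1/(r\sqrt{r^2-1})$. Dominated convergence gives
\begin{equation}\label{eq:delta}
\lim_{\varepsilon\to0}\delta_\varepsilon=\int_1^\infty\frac{dr}{r\sqrt{r^6-1}}=\frac\pi6 .
\end{equation}
As $|\Theta_0|<\pi$, we have $|\varphi|<\pi/2$ when $\varepsilon$ is small.

Now define $F\colon\R^3\times\R\to\C^3\times\C$ by
\[
F(\xi,s)=\Big(re^{i\varphi}\xi,\ t+\tfrac i2\big(|\xi|^2-r^2\big)\Big).
\]
Its real part $(r\cos\varphi\cdot\xi,\,t)$ is a diffeomorphism onto $\R^4$. For $v\in\R^3$, the unitary map ${\rm diag}(e^{-i\varphi}I_3,-i)$ takes $dF(v,0)$ and $\bd_sF$ to
\begin{equation}\label{eq:frame}
\big(rv,\langle\xi,v\rangle\big)\qquad\text{and}\qquad e^{i\psi}(\xi,-r),
\end{equation}
respectively. The real vectors $(rv,\langle\xi,v\rangle)$ and $(\xi,-r)$ are orthogonal. Hence $F$ is Lagrangian, and its image is the graph of $\n u$ for a smooth function $u$ on $\R^4$.

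By \eqref{eq:frame}, $\Theta\equiv3\varphi+\psi-\pi/2$ modulo $\pi$. At $\xi=0$, the numbers $\arctan\lambda_j$ are $\varphi,\varphi,\varphi,\psi-\pi/2$. By continuity, $\Theta=3\varphi+\psi-\pi/2$ everywhere, and \eqref{eq:first-integral} gives $\Theta'=2\varepsilon/r^2$. Also by \eqref{eq:frame},
\[
g=(r^2+|\xi|^2)\,ds^2+r^2|d\xi|^2+\langle\xi,d\xi\rangle^2,\qquad \sqrt{\det g}=r^2(r^2+|\xi|^2).
\]
It follows that $\sqrt{\det g}\,\Delta_g\Theta=(r^2\Theta')'=0$.

The angle is strictly increasing in $s$, and its limits are $\Theta_0\pm(3\delta_\varepsilon-\pi/2)$. By \eqref{eq:delta}, it takes values in $I$ when $\varepsilon$ is small.
\end{proof}

\section{\bf Proof of the distortion theorem}\label{sec:proof-distortion}

If Proposition~\ref{prop:distortion} failed, rescaling would produce a real linear image of the exponential map as a limit of injective maps. The linear map may have rank one, in which case Hurwitz's argument gives no contradiction. The following lemma shows that a single real component of the limit is enough.

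\begin{lemma}\label{lem:square}
There is no sequence of injective $C^1$ maps $(P_j,Q_j)\colon U_j\to\R^2$ with positive Jacobians, defined on open sets $U_j$ exhausting $\C$, such that $P_j\to\re e^\xi$ in $C^1_{\rm loc}(\C)$.
\end{lemma}

\begin{proof}
Write $e^\xi=X+iY$, so that $(X,Y)$ are positively oriented local coordinates near every point. Consider the polygonal path with successive vertices
\[
-1-i,\quad 1-i,\quad 1+i,\quad -1+i,\quad -1-i,\quad 1-i .
\]
It goes once around a square and then repeats the bottom side. Let $\gamma$ be a lift of this path by the exponential map, and let $\gamma_1,\dots,\gamma_5$ be the lifts of its five sides. The arc $\gamma$ is simple, because $\im\xi$ strictly increases along it.

Suppose a sequence as in the statement exists. We first arrange that the first component is exactly $X$. Fix a closed disc containing $\gamma$ in its interior. On this disc, the maps
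\[
\chi_j(\xi)=\xi+\operatorname{Log}\big(e^{-\xi}(P_j+iY)\big)
\]
are defined for large $j$ and converge to the identity in $C^1$. So for large $j$, $\chi_j$ is an orientation-preserving diffeomorphism onto a neighborhood of $\gamma$. Since $P_j=X\circ\chi_j$, the map $G=(P_j,Q_j)\circ\chi_j^{-1}$ has the form $G=(X,Q)$. It is injective, and the positivity of its Jacobian means that $\bd Q/\bd Y>0$.

The images of $\gamma_1,\gamma_3,\gamma_5$ under $G$ are the graphs of continuous functions $q_1,q_3,q_5$ on $[-1,1]$. These graphs are disjoint, so any two of the functions are strictly ordered on all of $[-1,1]$. Along $\gamma_2$, we have $X=1$ and $Y$ increases. Along $\gamma_4$, we have $X=-1$ and $Y$ decreases. Therefore $q_1<q_3$, $q_5<q_3$, and
\[
G(\gamma_2)=\{1\}\times[q_1(1),q_3(1)],\qquad G(\gamma_4)=\{-1\}\times[q_5(-1),q_3(-1)].
\]
If $q_1<q_5$, then the point $(1,q_5(1))$ of $G(\gamma_5)$ lies in $G(\gamma_2)$. If $q_5<q_1$, then the point $(-1,q_1(-1))$ of $G(\gamma_1)$ lies in $G(\gamma_4)$. Both cases contradict the injectivity of $G$.
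\end{proof}

We now combine the lemma with the rescaling method of Zalcman \cite{Z75}.

\begin{proof}[Proof of Proposition~\ref{prop:distortion}]
Suppose the proposition fails for some $K$. Then there are maps $f_j$ satisfying its hypotheses such that, with $p_j=(f_j)_\zeta$,
\[
R_j:=\max_{|\zeta|\le3/4}\big(\tfrac34-|\zeta|\big)\,|D\log p_j(\zeta)|\to\infty .
\]
Let $\zeta_j$ be a maximum point, and set $r_j=(\frac34-|\zeta_j|)/R_j\to0$. For $|\xi|\le R_j/2$, define
\[
\td f_j(\xi)=\frac{f_j(\zeta_j+r_j\xi)-f_j(\zeta_j)}{r_j\,p_j(\zeta_j)}\qquad\text{and}\qquad \td p_j=(\td f_j)_\xi .
\]
The maps $\td f_j$ are injective with positive Jacobians. By the choice of $\zeta_j$,
\begin{equation}\label{eq:rescaled}
\td p_j(0)=1,\qquad |D\log\td p_j(0)|=1,\qquad |D\log\td p_j|\le2 .
\end{equation}
In particular, $e^{-2|\xi|}\le|\td p_j|\le e^{2|\xi|}$. Since $|(\td f_j)_{\bar\xi}|<|\td p_j|$ and $\td f_j(0)=0$, the sequence $\td f_j$ is locally bounded in $C^1$.

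Equation \eqref{eq:system} is complex linear in $f$. So $\td f_j$ solves an equation of the same form, with coefficients $r_j\alpha_j(\zeta_j+r_j\xi)$ and $r_j\beta_j(\zeta_j+r_j\xi)$, and these tend to zero in $C^1$. By the interior estimates for the Laplacian, $\td f_j$ is locally bounded in $C^{2,1/2}$. A subsequence converges in $C^2_{\rm loc}(\C)$ to a complex-valued harmonic function $f$.

We next identify $f$. The entire function $p=f_\xi$ has no zeros, and by \eqref{eq:rescaled}, $p'/p$ is bounded and nonzero at the origin. By Liouville's theorem, $p=e^{\kappa\xi}$ for some $\kappa\ne0$. The function $\ovl{f_{\bar\xi}}$ is also entire, and its modulus is at most $|p|$. Hence it equals $\nu p$ for a constant $\nu$. Up to an additive constant,
\[
f=\frac{e^{\kappa\xi}}{\kappa}+\ovl{\Big(\frac{\nu e^{\kappa\xi}}{\kappa}\Big)} .
\]
Choose $\sigma\in\{1,i\}$ with $\sigma+\bar\sigma\nu\ne0$. Then, up to an additive constant,
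\[
\re(\sigma f)=\re\Big(\frac{\sigma+\bar\sigma\nu}{\kappa}\,e^{\kappa\xi}\Big).
\]
After a complex affine change of the variable $\xi$ and a translation of the target, the maps $\sigma\td f_j$ contradict Lemma~\ref{lem:square}.
\end{proof}

\section{\bf Bernstein theorems for Hamiltonian stationary surfaces}\label{sec:Bernstein}

\subsection{The curvature estimate}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
Fix $p_0\in M$. There is nothing to prove if $\Theta(p_0)=0$. After replacing $u$ by $-u$ if necessary, we may assume that $\Theta(p_0)>0$. Let $U$ be the component of $\{\Theta>0\}$ that contains $p_0$. Every Jordan curve in $U$ bounds a compact disc in $M$, and $\Theta>0$ on that disc by the minimum principle. So $U$ is simply connected.

By the uniformization theorem, there is a global conformal coordinate $\tau$ that identifies $M$ with $\Dd$ or $\C$. If $U=\C$, then $\Theta$ is constant. In that case $b/a$ is a bounded entire function by \eqref{eq:Dirac} and \eqref{eq:graph}, so the tangent plane is constant and $A=0$. We may therefore assume that $U\neq\C$. Every conformal parametrization of $U$ by $\Dd$ is then a positive graphical disc.

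The quantity $\varrho=(1-|\zeta|^2)|a|$ does not depend on the choice of this parametrization, since $a\,d\zeta$ and $|d\zeta|/(1-|\zeta|^2)$ do not. Thus $\Psi=\varrho\,\Theta^{-m}$, with $m$ as in Lemma~\ref{lem:descent}, is a well-defined positive continuous function on $U$.

We construct a sequence $p_k\in U$ as follows. Given $p_k$, parametrize $U$ so that $p_k$ corresponds to $\zeta=0$. By Lemma~\ref{lem:descent}, there is a point $p_{k+1}$ with $|\zeta|\le1/2$ and $\Psi(p_{k+1})\le\frac{31}{32}\Psi(p_k)$. By \eqref{eq:metric} and \eqref{eq:ab-bounds}, the radial segment from $p_k$ to $p_{k+1}$ has length at most
\[
\frac{C\varrho(p_k)}{\Theta(p_k)}=C\,\Theta(p_k)^{m-1}\Psi(p_k)\le C\pi^{m-1}\Big(\frac{31}{32}\Big)^k\Psi(p_0).
\]
Joining these segments gives a path $\Gamma$ in $M$ that starts at $p_0$ and has length at most $C\Psi(p_0)$.

We claim that $\Gamma$ is not contained in a compact subset of $M$. If it were, the Cauchy sequence $p_k$ would converge to a point $p_\infty\in M$. Since $\Psi(p_k)\to0$, this point does not lie in $U$, so it lies in $\bd U\cap M$. Let $d_k$ be the Euclidean distance from $p_k$ to $\bd U$ in the $\tau$-plane. For large $k$, the nearest point of $\bd U$ is close to $p_\infty$. It therefore belongs to $M$, and $\Theta$ vanishes there. Hence $\Theta(p_k)\le C'd_k$, with $C'$ independent of $k$.

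On the other hand, write $a\,d\zeta=\td a\,d\tau$. The function $\td a$ is continuous on all of $M$, and it has no zeros by \eqref{eq:graph}. In the parametrization centered at $p_k$, the Schwarz lemma gives $|d\zeta/d\tau|\le1/d_k$ at $p_k$. So $\varrho(p_k)\ge|\td a(p_k)|\,d_k$. Since $m\ge1$, we obtain
\[
\Psi(p_k)\ge\frac{|\td a(p_k)|\,d_k}{\pi^{m-1}\,\Theta(p_k)}\ge\frac{|\td a(p_k)|}{\pi^{m-1}C'} .
\]
The right-hand side has a positive limit, which contradicts $\Psi(p_k)\to0$. This proves the claim.

Consequently, $d_M(p_0,\bd M)\le C\varrho(p_0)\,\Theta(p_0)^{-m}$. We also have $|A|(p_0)\le C/(\Theta(p_0)\varrho(p_0))$ by \eqref{eq:A0}. Multiplying these two inequalities proves the theorem with $N=m+1$.
\end{proof}

\subsection{Complete graphs}

Theorem~\ref{thm:Bernstein} is a special case of the following consequence of the estimate.

\begin{cor}\label{cor:complete}
Let $u$ be a smooth solution of \eqref{eq:HS} on a simply connected domain in $\R^2$. If the graph $M$ of $\n u$ is complete, then $u$ is a harmonic function or a quadratic polynomial.
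\end{cor}

\begin{proof}
If $\Theta\equiv0$, then $\lambda_1+\lambda_2=0$, so $u$ is harmonic. Otherwise, let $U$ be a component of $\{\Theta\ne0\}$. Completeness means that $d_M(\cdot,\bd M)=\infty$, so $A=0$ on $U$ by Theorem~\ref{thm:curvature}. Hence $\n^2u$ is constant on $U$, and $\Theta$ is a nonzero constant on the closure of $U$. It follows that $U=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bernstein}]
An entire graph is complete because $g\ge I$. So Corollary~\ref{cor:complete} applies.
\end{proof}

\subsection{Surfaces with a lower bound on $\Lambda$}

We use three classical facts.
\begin{enumerate}
\item[(a)] The disc $\Dd$ carries no complete conformal metric whose Gauss curvature $\mathcal K$ satisfies $\int(|\n\eta|^2+\mathcal K\eta^2)\ge0$ for all $\eta\in C_c^\infty(\Dd)$ \cite[Theorems~1 and~2]{FS80}.
\item[(b)] For every $R>0$, a nonconstant entire function maps some domain biholomorphically onto a disc of radius $R$. This follows from Bloch's theorem.
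\item[(c)] A $K$-quasiconformal embedding $W\colon\Dd_R\to\C$ is quasisymmetric on $\Dd_{R/2}$, with a modulus that depends only on $K$ \cite[Section~3.6]{AIM09}. In particular, the area of $W(\Dd_{R/2})$ is at most $C(K)$ times the area of $W(\Dd_{R/4})$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:Gauss}]
Assume (1), and pass to the universal cover. By \eqref{eq:metric}, $|b|\le k|a|$ with $k^2=(1-c)/(1+c)$. The form $a\,d\zeta$ has no zeros, so $M$ is not a sphere. Hence there is a global conformal coordinate $\zeta$ with values in $\Dd$ or $\C$.

Suppose that $M=\Dd$, and set $v=\log|a|-\frac{k^2}{8}\Theta^2$. Since $\Theta$ is bounded, the metric $e^{2v}|d\zeta|^2$ is comparable to $g$, so it is complete. Its curvature form is $-\Delta v$ times the Euclidean area form. By \eqref{eq:Dirac}, $|(\log a)_{\bar\zeta}|\le\frac k4|D\Theta|$. We integrate the identity $\Delta\log|a|=4\re(\log a)_{\bar\zeta\zeta}$ by parts against $\eta^2$, where $\eta\in C_c^\infty(\Dd)$, and get
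\[
\int\eta^2\Delta\log|a|\le k\int|\eta|\,|D\eta|\,|D\Theta|\le\int|D\eta|^2+\frac{k^2}4\int\eta^2|D\Theta|^2 .
\]
As $\Theta$ is harmonic, $\Delta(\Theta^2)=2|D\Theta|^2$. Therefore $\int(|D\eta|^2-\eta^2\Delta v)\ge0$, which contradicts (a).

So $M=\C$, and the bounded harmonic function $\Theta$ is constant. Then $b/a$ is a bounded entire function by \eqref{eq:Dirac}. The tangent plane is therefore constant, and $M$ is a plane by completeness.

Now assume (2). Consider the linear function $W=z_1+iz_2=w_1+i\bar w_2$. By \eqref{eq:rep},
\begin{equation}\label{eq:W}
dW=e^{i\Theta/2}\big(a\,d\zeta+i\bar b\,d\bar\zeta\big).
\end{equation}
Its Jacobian is $J=|a|^2-|b|^2$, and its singular values are $|a|\pm|b|$. Since $\Lambda\ge c>0$, both singular values are comparable to $(|a|^2+|b|^2)^{1/2}$, with constants depending only on $c$. As $M$ is complete, $W\colon M\to\C$ is a covering map, and hence a bi-Lipschitz diffeomorphism. In particular, $M$ is conformally $\C$, and $\Theta$ is the real part of an entire function.

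Suppose that $\Theta$ is not constant. By (b), for every $R$ there is a conformal coordinate $\zeta\in\Dd_R$ on an open subset of $M$ in which $\Theta-\re\zeta$ is constant. In this coordinate, \eqref{eq:Dirac} and \eqref{eq:metric} give
\[
(ab)_{\bar\zeta}=\tfrac12\Theta_\zeta\,J=\tfrac14J\qquad\text{and}\qquad|ab|\le\frac{J}{2c}.
\]
We integrate the first identity against a cutoff function that equals one on $\Dd_{R/4}$ and is supported in $\Dd_{R/2}$. This yields
\[
\int_{\Dd_{R/4}}J\le\frac{C}{cR}\int_{\Dd_{R/2}}J .
\]
The two integrals are the areas of $W(\Dd_{R/4})$ and $W(\Dd_{R/2})$, and the dilatation of $W$ is bounded in terms of $c$. For large $R$, the inequality contradicts (c). Hence $\Theta$ is constant, and case (1) applies.
\end{proof}

\end{document}
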